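\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{cond}{Condition}
\renewcommand{\thecond}{\Alph{cond}}
\newtheorem{rmk}{Remark}[section]
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Ks}{\mathcal{K}_B^*}
\newcommand{\Hs}{\mathcal{H}_0^*}
\newcommand{\tPsi}{\widetilde{\Psi}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ker}{Ker}

\title{A short proof of the resonant expansion for plasmonic nanoparticles: the full Maxwell equations}
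\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of the theorem of Ammari, Ruiz, Yu and Zhang that expands the electromagnetic field scattered by a plasmonic particle of small size $\delta$ over its resonant modes. We invert the boundary integral operator on each resonant spectral subspace by the Cayley--Hamilton theorem, and we bound the rest by Cauchy's formula. No basis of eigenfunctions and no Puiseux series are needed. The proof removes three of the four original conditions, is uniform in the frequency, and improves the error in the degenerate terms from $O(\delta^{1/2})$ to $O(\delta)$. It also corrects the expression of these terms, whose printed coefficients have a vanishing denominator.
\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35Q61, 35C20, 47A55.}

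\section{Introduction}

The purpose of this paper is to simplify the proof of the main theorem of Ammari, Ruiz, Yu and Zhang on scattering by a plasmonic nanoparticle \cite[Theorem 3.1]{ARYZ}. (All references to \cite{ARYZ} are to the arXiv version of November 2015.) For a particle of size $\delta$, the Maxwell equations reduce to a boundary integral equation $W(\delta)\Psi=f$, and a plasmonic resonance occurs when an eigenvalue of $W(\delta)$ is close to zero. The theorem writes $\Psi$ as a bounded term plus finitely many fractions. Their denominators are the small eigenvalues of $W(\delta)$, or products of two of them, and their numerators are known to leading order.

The difficulty is that $W(\delta)$ is not normal and $W(0)$ may have Jordan blocks. The argument of \cite{ARYZ} constructs a basis of the whole space from generalized eigenfunctions of $W(0)$. It follows each perturbed eigenvalue and eigenfunction, by Puiseux series in the degenerate case, and cancels the singular parts of the two branches against each other. It controls the remaining modes by an exponential resolvent estimate. We know of no other proof in this generality. Ammari and Millien \cite{AM} and Ammari, Millien and Vanel \cite{AMV} obtained related expansions from a volume integral equation, for nonmagnetic particles and simple eigenvalues. Chen, Gao and Liu \cite{CGL} symmetrized the static boundary operator on divergence-free densities.

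We have two objectives. (i) We prove the theorem without following any eigenvalue branch. Once the denominators are cleared, each numerator is a polynomial in $W(\delta)$ times a Riesz projection, so a single Neumann series controls it. Multiplicities and Jordan blocks play no role, and Conditions 1, 2 and 3 of \cite{ARYZ} can be dropped. (ii) We repair the statement at two points. First, the printed numerator of the degenerate terms involves division by a number $a_1$ which is in fact always zero, so that expression cannot be proved literally. We prove the theorem with the intrinsic quantity that it represents. Second, \cite{ARYZ} tacitly excludes the coincidence of an electric and a magnetic eigenvalue. Our statement covers that case. The nondegenerate terms and the bounded remainder are exactly those of \cite{ARYZ}. The effective medium theory in \cite{ARYZ} is independent of this theorem and is not discussed here.

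The tools are classical. The integral system goes back to \cite{Torres}. The identities \eqref{intertwine} are from \cite{ADM,Griesmaier}. The resulting triangular form, and the observation that the first-order term of $W(\delta)$ is off-diagonal, are from \cite{ARYZ}. We rederive these facts. The use of the total projection of a group of eigenvalues is due to Kato and his predecessors \cite{Kato}, and traces of contour integrals were used to study split eigenvalues in \cite{AT}. Local resolvent decompositions for electromagnetic volume operators appear in \cite{ALZ}. A rank-two Riesz projection is combined with the Cayley--Hamilton identity in \cite{MOH}, in a different scattering problem.

Section \ref{sec-prelim} lists the standard facts that we use. In section \ref{sec-layer} we derive the integral equation and prove two lemmas about it. Section \ref{sec-main} contains the theorem and its proof. Section \ref{sec-deg}, which the proof does not need, compares our degenerate terms with the printed ones.

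\section{Preliminaries}\label{sec-prelim}

Let $B\Subset\R^3$ be a simply connected domain of class $\mathcal{C}^{1,\alpha}$, $0<\alpha<1$. Its boundary is taken to be connected, as is implicit in \cite[Section 2]{ARYZ}. We use the following notation.
\begin{itemize}
\item $\nu$ is the outward normal, and $|_+$, $|_-$ denote traces from outside and inside.
\item $X=H_T^{-1/2}(\mathrm{div},\p B)$ is the Hilbert space of traces $\nu\times w$ of fields $w\in H(\mathrm{curl},B)$.
\item A density on $\p B$ is identified with a distribution on $\R^3$ supported on $\p B$.
\item $G^k(x)=-e^{ik|x|}/(4\pi|x|)$, and $\cS_B^k[\varphi]=G^k*\varphi$ for a scalar or vector density $\varphi$. The superscript is omitted when $k=0$.
\end{itemize}
For $w$ in $H(\mathrm{curl},B)$ and in $H(\mathrm{div},B)$ respectively, Green's formulas read
\begin{equation}\label{green}
\nabla\times(1_Bw)=1_B\nabla\times w-\nu\times w,\qquad
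\nabla\cdot(1_Bw)=1_B\nabla\cdot w-\nu\cdot w .
\end{equation}
In particular $X$, like $H^{-1/2}(\p B)$, embeds continuously in $H^{-1}(\R^3)$. The divergence of a distribution in $X$ is its surface divergence, and
\begin{equation}\label{surfdiv}
\nabla_{\p B}\cdot(\nu\times w)=-\nu\cdot\nabla\times w .
\end{equation}

For $\varphi\in X$, put $u=\nabla\times\cS_B^k[\varphi]$ and $v=\nabla\times u$ in $\R^3\setminus\p B$. Then
\begin{equation}\label{uv}
v=k^2\cS_B^k[\varphi]+\nabla\cS_B^k[\nabla_{\p B}\cdot\varphi],\qquad \nabla\times v=k^2u .
\end{equation}
The operators $\cM_B^k$ and $\cL_B^k$ on $X$, and the Neumann--Poincar\'e operator $\Ks$ on $H^{-1/2}(\p B)$, are defined by the usual jump relations \cite{CK,Torres}:
\begin{equation}\label{jump}
\begin{gathered}
\nu\times u|_\pm=(\mp\tfrac12+\cM_B^k)[\varphi],\qquad \nu\times v|_\pm=\cL_B^k[\varphi],\\
\nu\cdot\nabla\cS_B[g]|_\pm=(\pm\tfrac12+\Ks)[g].
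\end{gathered}
\end{equation}

We recall three standard results.

\begin{lem}[\cite{AK,KPS}]\label{lem-NP}
The operator $\cS_B:H^{-1/2}(\p B)\to H^{1/2}(\p B)$ is an isomorphism, and $-\langle g,\overline{\cS_B[g']}\rangle$ is an equivalent inner product on $H^{-1/2}(\p B)$. The operator $\Ks$ is compact, is self-adjoint for this inner product, and leaves the zero mean subspace $\Hs$ invariant.
\end{lem}

From now on $\Ks$ is restricted to $\Hs$.

\begin{lem}[{\cite[Section 5]{BCS}}]\label{lem-hodge}
The surface divergence maps $X$ onto $\Hs$. The map $h\mapsto\nu\times\nabla_{\p B}h$ is an isomorphism from $H^{1/2}(\p B)/\C$ onto the kernel $X_0$ of the surface divergence.
\end{lem}

Since $\Hs$ is the orthogonal complement of $\cS_B^{-1}[1]$, we have $H^{1/2}(\p B)=\cS_B[\Hs]\oplus\C$. Hence $Tg=\nu\times\nabla\cS_B[g]$ defines an isomorphism $T:\Hs\to X_0$.

\begin{lem}[{\cite[I.4.6, III.6.4]{Kato}}]\label{lem-riesz}
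Let $A$ be a bounded operator on a Hilbert space, and let $\Omega$ be a finite union of open discs with $\p\Omega\cap\sigma(A)=\emptyset$. There is a projection $P$ commuting with $A$, called the Riesz projection, such that
\[
A^jP=\frac1{2\pi i}\int_{\p\Omega}z^j(z-A)^{-1}\,dz,\qquad j=0,1,2,\dots
\]
The spectra of $A$ on the range and on the kernel of $P$ are $\sigma(A)\cap\Omega$ and $\sigma(A)\setminus\Omega$. Moreover, any two projections with $\|P-P'\|<1$ have the same rank.
\end{lem}

The multiplicity of an isolated eigenvalue always means the rank of its Riesz projection.

\section{Boundary integral formulation of the scattering problem}\label{sec-layer}

The particle occupies $D=x_0+\delta B$. The permittivity and permeability $(\eps,\mu)$ equal $(\eps_c,\mu_c)$ in $D$ and $(\eps_m,\mu_m)$ outside. Here $\eps_m,\mu_m>0$, while $\eps_c,\mu_c$ depend on the frequency $\om>0$ and have nonnegative imaginary parts, as in the Drude model. Set $k_c=\om\sqrt{\eps_c\mu_c}$, $k_m=\om\sqrt{\eps_m\mu_m}$ and
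\[
\lambda_\mu=\frac{\mu_c+\mu_m}{2(\mu_m-\mu_c)},\qquad
\lambda_\eps=\frac{\eps_c+\eps_m}{2(\eps_m-\eps_c)} .
\]

\begin{cond}\label{condA}
There is $c>0$ such that $\om,\eps_m,\mu_m,|\eps_c|,|\mu_c|\le1/c$ and $|\eps_m-\eps_c|,|\mu_m-\mu_c|,|\lambda_\eps|,|\lambda_\mu|\ge c$.
\end{cond}

At a single frequency this says only that $\lambda_\mu$ and $\lambda_\eps$ are defined and nonzero, which is Condition 4 of \cite{ARYZ}. The constant $c$ serves to express uniformity in $\om$. We assume Condition \ref{condA} throughout.

Given an incident plane wave $(E^i,H^i)$, we seek a solution of
\[
\nabla\times E=i\om\mu H,\qquad \nabla\times H=-i\om\eps E\qquad\text{in }\R^3\setminus\p D,
\]
such that $\nu\times E$ and $\nu\times H$ have no jump across $\p D$, and $(E^s,H^s)=(E-E^i,H-H^i)$ satisfies the Silver--M\"uller radiation condition. The scattered field is unique. Indeed, for zero incident field and a large sphere $S$,
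\[
\Re\int_S\nu\cdot(E\times\overline H)=-\om\int_D\big(\Im\eps_c\,|E|^2+\Im\mu_c\,|H|^2\big)\le0 .
\]
A radiating field with nonpositive flux vanishes outside $S$ by Rellich's lemma \cite[Chapter 6]{CK}, and hence outside $\overline D$ by analyticity.

Let $\psi,\phi$ be tangential densities on $\p D$. By \eqref{uv}, the pair
\[
\mu\nabla\times\cS_D^k[\psi]+\nabla\times\nabla\times\cS_D^k[\phi],\qquad
\frac1{i\om}\Big(\nabla\times\nabla\times\cS_D^k[\psi]+\om^2\eps\,\nabla\times\cS_D^k[\phi]\Big)
\]
solves the Maxwell equations when $k^2=\om^2\eps\mu$. We take it for $(E,H)$ in $D$ with $k=k_c$. We take it for $(E^s,H^s)$ outside with $k=k_m$, where it is radiating. Thus
\begin{equation}\label{Es}
E^s=\mu_m\nabla\times\cS_D^{k_m}[\psi]+\nabla\times\nabla\times\cS_D^{k_m}[\phi]\qquad\text{in }\R^3\setminus\overline D .
\end{equation}
The rescaling $\eta(\varphi)(x)=\varphi(x_0+\delta x)$ turns $\cM_D^k$ into $\cM_B^{\delta k}$ and $\cL_D^k$ into $\delta^{-1}\cL_B^{\delta k}$. By \eqref{jump}, the two transmission conditions are therefore equivalent to the equation
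\begin{equation}\label{system}
W(\delta)\Psi=f,\qquad
\Psi=\begin{pmatrix}\eta(\psi)\\ \om\,\eta(\phi)\end{pmatrix},\qquad
f=\begin{pmatrix}\eta(\nu\times E^i)/(\mu_m-\mu_c)\\ \eta(i\nu\times H^i)/(\eps_m-\eps_c)\end{pmatrix}
\end{equation}
in $X^2$, where
\begin{equation}\label{W}
W(\delta)=\begin{pmatrix}
\lambda_\mu+\dfrac{\mu_c\cM_B^{\delta k_c}-\mu_m\cM_B^{\delta k_m}}{\mu_m-\mu_c}&
\dfrac{\cL_B^{\delta k_c}-\cL_B^{\delta k_m}}{\delta\om(\mu_m-\mu_c)}\\[3ex]
\dfrac{\cL_B^{\delta k_c}-\cL_B^{\delta k_m}}{\delta\om(\eps_m-\eps_c)}&
\lambda_\eps+\dfrac{\eps_c\cM_B^{\delta k_c}-\eps_m\cM_B^{\delta k_m}}{\eps_m-\eps_c}
\end{pmatrix}.
\end{equation}
The norm of $f$ stays bounded as $\delta\to0$.

\begin{rmk}
In \cite{ARYZ} each density is written as $\nabla_{\p B}\varphi^{(1)}-\nu\times\nabla_{\p B}\varphi^{(2)}$, and $\Psi$ denotes the four scalar potentials. Modulo constants, which represent the zero density, this is a fixed change of coordinates in $X^2$. It affects none of the statements below.
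\end{rmk}

\begin{lem}\label{lem-exp}
For $0<\delta\le1$ we have, in operator norm,
\[
W(\delta)=W_0+\delta W_1+\delta^2W_2+O(\delta^3),\qquad
W_0=\begin{pmatrix}\lambda_\mu-\cM_B&0\\0&\lambda_\eps-\cM_B\end{pmatrix},
\]
and the diagonal blocks of $W_1$ vanish. The norms of the $W_j$ and the constant in the remainder are bounded in terms of $B$ and $c$.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\R^3)$ equal $1$ near $\{|x|\le\operatorname{diam}B\}$, so that $\cS_B^k[\varphi]=(\chi G^k)*\varphi$ in $B$. The distribution $\Delta(\chi G^k)$ is the Dirac mass plus
\[
-k^2\chi G^k+2\nabla\chi\cdot\nabla G^k+G^k\Delta\chi .
\]
This function and $\chi G^k$ are entire in $k$ with values in $L^1(\R^3)$. Hence $(1+|\xi|^2)\widehat{\chi G^k}(\xi)$ is entire with values in $L^\infty$, and convolution with $\chi G^k$ is an entire family of operators from $H^{-1}(\R^3)$ to $H^1(\R^3)$. By \eqref{uv}, the maps $\varphi\mapsto u$ and $\varphi\mapsto v$ are then entire families from $X$ to $H(\mathrm{curl},B)$. Their Taylor series have no linear term, because the coefficient of $k$ in $G^k$ is a constant, which $\nabla\times$ and $\nabla$ annihilate. Taking traces, we see that $\cM_B^k$ and $\cL_B^k$ are entire in $k$ and have no linear term. It remains to insert their series in \eqref{W}, where $\cL_B^0$ cancels.
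\end{proof}

Put $\Sigma=\sigma(\Ks)\cup\sigma(-\Ks)$ and $m(\lambda)=\dim\Ker(\lambda-\Ks)+\dim\Ker(\lambda+\Ks)$. The set $\Sigma$ can accumulate only at $0$.

\begin{lem}\label{lem-static}
We have $\sigma(\cM_B)=\Sigma$, and each nonzero $\lambda\in\Sigma$ has multiplicity $m(\lambda)$. If $d=\dist(z,\Sigma)>0$, then $\|(z-\cM_B)^{-1}\|\le C_B(d^{-1}+d^{-2})$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{intertwine}
\nabla_{\p B}\cdot\cM_B[\varphi]=-\Ks[\nabla_{\p B}\cdot\varphi],\qquad \cM_BT=T\Ks .
\end{equation}
By \eqref{surfdiv}--\eqref{jump} with $k=0$,
\[
\nabla_{\p B}\cdot(\tfrac12+\cM_B)[\varphi]=-\nu\cdot v|_-=(\tfrac12-\Ks)[\nabla_{\p B}\cdot\varphi],
\]
which is the first identity. Next, $w=\nabla\cS_B[g]|_B$ has zero curl and divergence in $B$. So \eqref{green} gives $Tg=-\nabla\times(1_Bw)$ and
\[
\nabla\times\cS_B[Tg]=(\Delta-\nabla\nabla\cdot)\,G*(1_Bw)=1_Bw+\nabla\cS_B[\nu\cdot w].
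\]
The exterior tangential trace of this equation is $(-\frac12+\cM_B)Tg=T(-\frac12+\Ks)g$, which is the second identity.

Let $U:\Hs\to X$ be a bounded right inverse of the surface divergence. Under the isomorphism $(g_1,g_2)\mapsto Ug_1+Tg_2$ from $\Hs\times\Hs$ to $X$, \eqref{intertwine} says that
\[
\cM_B=\begin{pmatrix}-\Ks&0\\ Q&\Ks\end{pmatrix}
\]
for a bounded operator $Q$. For $z\notin\Sigma$ it follows that
\[
(z-\cM_B)^{-1}=\begin{pmatrix}(z+\Ks)^{-1}&0\\ (z-\Ks)^{-1}Q(z+\Ks)^{-1}&(z-\Ks)^{-1}\end{pmatrix}.
\]
This gives the estimate, since $\Ks$ is self-adjoint. It also shows that the Riesz projection at a nonzero $\lambda\in\Sigma$ is triangular, with the orthogonal projections onto $\Ker(\lambda\pm\Ks)$ on its diagonal. Multiplying its off-diagonal entry by $t\in[0,1]$ gives a continuous family of projections, so its rank is $m(\lambda)$. Finally $0\in\sigma(\cM_B)$, because $\cM_B$ is compact on the infinite-dimensional space $X_0$.
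\end{proof}

\section{The scattered field near the plasmonic resonances}\label{sec-main}

By Lemma \ref{lem-static},
\[
\sigma(W_0)=(\lambda_\mu-\Sigma)\cup(\lambda_\eps-\Sigma).
\]
Every point $\tau\ne\lambda_\mu,\lambda_\eps$ of this set is an isolated eigenvalue of multiplicity $m(\lambda_\mu-\tau)+m(\lambda_\eps-\tau)$.

\begin{definition}\label{def-J}
Let $r>0$. A \emph{resonant family} is a finite collection $J$ of disjoint finite subsets $\Lambda$ of $\sigma(W_0)\setminus\{\lambda_\mu,\lambda_\eps\}$, called \emph{groups}, with two properties. Each group is at distance at least $3r$ from the rest of $\sigma(W_0)$. Each point of $\sigma(W_0)$ that belongs to no group has modulus at least $3r$.
\end{definition}

The basic example is the index set of resonances of \cite[Definition 4]{ARYZ}. There one takes the finitely many eigenvalues of modulus below a threshold $\eta_0<c$. Each of them forms its own group, and $r$ is small enough.

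For $\Lambda\in J$, let $\Omega_\Lambda$ be the union of the open discs of radius $r$ centered at the points of $\Lambda$. Let $P_\Lambda$ be the corresponding Riesz projection of $W_0$, let $n_\Lambda$ be its rank, and put $n=\sum_\Lambda n_\Lambda$. Repeating eigenvalues according to multiplicity, define
\[
p_\Lambda(z)=\prod_{\tau\in\Lambda}(\tau-z),\qquad
q_\Lambda(z)=\frac{p_\Lambda(0)-p_\Lambda(z)}{z},\qquad
N_\Lambda=q_\Lambda(W_0)P_\Lambda .
\]
Thus $N_\Lambda$ is the adjugate of $W_0$ on the range of $P_\Lambda$. In this section, $\delta_0$ and the implied constants depend only on $B$, $c$, $r$ and $n$. In expansions of $\Psi$, the symbol $O(\delta^j)$ denotes a vector of norm at most $C\delta^j\|f\|$.

\begin{thm}\label{thm-main}
Assume Condition \ref{condA} and let $J$ be a resonant family. There is $\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$.
\begin{enumerate}
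\item[(i)] The spectrum of $W(\delta)$ in $\Omega_\Lambda$ consists of $n_\Lambda$ eigenvalues $\tau_{\Lambda,h}(\delta)$, $0\le h<n_\Lambda$, counted with multiplicity. The coefficients of $p_\Lambda^\delta(z)=\prod_h(\tau_{\Lambda,h}(\delta)-z)$ differ from those of $p_\Lambda$ by $O(\delta^2)$.
\item[(ii)] The operator $W(\delta)$ is invertible if and only if none of the $\tau_{\Lambda,h}(\delta)$, $\Lambda\in J$, is zero. In that case the scattered field is given by \eqref{Es}, where
\begin{equation}\label{main}
\Psi=\begin{pmatrix}\eta(\psi)\\ \om\,\eta(\phi)\end{pmatrix}
=\sum_{\Lambda\in J}\frac{N_\Lambda f+O(\delta)}{\prod_h\tau_{\Lambda,h}(\delta)}+O(1).
\end{equation}
\end{enumerate}
\end{thm}

\begin{proof}
Write $W=W(\delta)$. If $\dist(z,\sigma(W_0))\ge r$, then $R(z)=(z-W_0)^{-1}$ is $O(1)$ by Lemma \ref{lem-static}. For all such $z$ and small $\delta$, Lemma \ref{lem-exp} and the Neumann series show that $z-W$ is invertible and
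\begin{equation}\label{neumann}
(z-W)^{-1}=R(z)+\delta R(z)W_1R(z)+O(\delta^2).
\end{equation}
This applies on $\p\Omega_\Lambda$, which has length at most $2\pi rn$. Let $P_\Lambda^\delta$ be the Riesz projection of $W$ for $\Omega_\Lambda$. Multiplying \eqref{neumann} by $z^j$ and integrating, we get
\begin{equation}\label{moments}
F_j:=W^jP_\Lambda^\delta-W_0^jP_\Lambda=O(\delta),\qquad 0\le j\le n .
\end{equation}
In particular $P_\Lambda^\delta$ has rank $n_\Lambda$ for small $\delta$. The diagonal blocks of $R(z)W_1R(z)$ vanish, so those of $F_j$ have norm $O(\delta^2)$. They also have rank at most $2n$. Hence
\[
\sum_h\tau_{\Lambda,h}(\delta)^j-\sum_{\tau\in\Lambda}\tau^j=\operatorname{tr}F_j=O(\delta^2),
\]
where multiplicities are counted. By Newton's identities, the coefficients of $p_\Lambda^\delta$ and $p_\Lambda$ are fixed polynomials in these power sums. This proves (i).

Write $p_\Lambda^\delta(z)=p_\Lambda^\delta(0)-zq_\Lambda^\delta(z)$ and $N_\Lambda^\delta=q_\Lambda^\delta(W)P_\Lambda^\delta$. Then
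\begin{equation}\label{CH}
WN_\Lambda^\delta=\Big(\prod_h\tau_{\Lambda,h}(\delta)\Big)P_\Lambda^\delta,\qquad
N_\Lambda^\delta=N_\Lambda+O(\delta).
\end{equation}
The first equality is the Cayley--Hamilton theorem on the range of $P_\Lambda^\delta$. The second follows from (i) and \eqref{moments}.

Now let $\Omega$ be the union of the disc $|z|<r$ and the disjoint sets $\Omega_\Lambda$. By Definition \ref{def-J}, \eqref{neumann} holds on $\overline\Omega\setminus\bigcup_\Lambda\Omega_\Lambda$. So the Riesz projection of $W$ for $\Omega$ is $P=\sum_\Lambda P_\Lambda^\delta=O(1)$, and the restriction $W'$ of $W$ to $\Ker P$ has no spectrum in $\overline\Omega$. Since $0\in\Omega$ and $|z|\ge r$ on $\p\Omega$, Cauchy's formula and \eqref{neumann} give
\begin{equation}\label{cauchy}
(W')^{-1}(Id-P)=-\frac1{2\pi i}\int_{\p\Omega}(z-W)^{-1}(Id-P)\,\frac{dz}{z}=O(1).
\end{equation}
Thus $W$ is invertible exactly when no $\tau_{\Lambda,h}(\delta)$ vanishes. In that case we apply $W^{-1}$ to $f=\sum_\Lambda P_\Lambda^\delta f+(Id-P)f$, and \eqref{CH} and \eqref{cauchy} give \eqref{main}. By section \ref{sec-layer}, this solution of \eqref{system} yields the scattered field through \eqref{Es}.
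\end{proof}

To recover the form of \cite[Theorem 3.1]{ARYZ}, let each group be a single eigenvalue $\tau_\gamma$, of multiplicity one ($\gamma\in\Gamma_{\mathrm{sim}}$) or two ($\gamma\in\Gamma_{\mathrm{deg}}$). These are the two cases considered there. We write $\gamma$ in place of $\Lambda=\{\tau_\gamma\}$. Let $\alpha(f,\cdot)$ denote the coordinates of $P_\gamma f$ in a basis of the range of $P_\gamma$. They are the coefficients of \cite[Definition 2]{ARYZ}, because $P_\gamma$ annihilates the generalized eigenfunctions of all other eigenvalues. For a simple eigenvalue with eigenfunction $\Psi_\gamma$,
\[
\alpha(f,\Psi_\gamma)=\frac{(f,\tPsi_\gamma)}{(\Psi_\gamma,\tPsi_\gamma)},\qquad 0\ne\tPsi_\gamma\in\Ker(\overline{\tau_\gamma}-W_0^*).
\]

\begin{cor}\label{cor-ARYZ}
In this situation the scattered field is given by \eqref{Es} with
\[
\Psi=\sum_{\gamma\in J\cap\Gamma_{\mathrm{sim}}}\frac{\alpha(f,\Psi_\gamma)\Psi_\gamma+O(\delta)}{\tau_\gamma(\delta)}
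+\sum_{\gamma\in J\cap\Gamma_{\mathrm{deg}}}\frac{N_\gamma f+O(\delta)}{\tau_{\gamma,0}(\delta)\,\tau_{\gamma,1}(\delta)}+O(1),
\]
provided that the denominators are nonzero. Here $N_\gamma=(2\tau_\gamma-W_0)P_\gamma$ for $\gamma\in\Gamma_{\mathrm{deg}}$. If $\tau_\gamma$ has an eigenfunction $\Psi_\gamma$ and a generalized eigenfunction $\Psi_{\gamma,g}$ with $W_0\Psi_{\gamma,g}=\tau_\gamma\Psi_{\gamma,g}-\Psi_\gamma$, then
\begin{equation}\label{jordan}
N_\gamma f=\tau_\gamma\,\alpha(f,\Psi_\gamma)\Psi_\gamma+\alpha(f,\Psi_{\gamma,g})\big(\tau_\gamma\Psi_{\gamma,g}+\Psi_\gamma\big).
\end{equation}
\end{cor}

\begin{proof}
In \eqref{main} we have $q_\gamma=1$ for multiplicity one and $q_\gamma(z)=2\tau_\gamma-z$ for multiplicity two.
\end{proof}

The size correction to a simple resonance found in \cite{ARYZ} also follows.

\begin{cor}
For $\gamma\in J\cap\Gamma_{\mathrm{sim}}$,
\[
\tau_\gamma(\delta)=\tau_\gamma+\delta^2\,\alpha(W_2\Psi_\gamma-W_1\Phi_\gamma,\Psi_\gamma)+O(\delta^3),
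\]
where $\Phi_\gamma$ is determined by $(W_0-\tau_\gamma)\Phi_\gamma=W_1\Psi_\gamma$ and $\alpha(\Phi_\gamma,\Psi_\gamma)=0$.
\end{cor}

\begin{proof}
Take $\|\Psi_\gamma\|=1$ and put $\ell=\alpha(\cdot,\Psi_\gamma)$, so that $\ell W_0=\tau_\gamma\ell$. By \eqref{neumann}, the eigenfunction $y=P_\gamma^\delta\Psi_\gamma/\ell(P_\gamma^\delta\Psi_\gamma)$ has the form $\Psi_\gamma-\delta\Phi_\gamma+O(\delta^2)$ with $\ell(\Phi_\gamma)=0$. Since $\tau_\gamma(\delta)=\tau_\gamma+O(\delta^2)$, the terms of order $\delta$ in $W(\delta)y=\tau_\gamma(\delta)y$ give the equation for $\Phi_\gamma$. In particular $\ell(W_1\Psi_\gamma)=0$. Now expand $\tau_\gamma(\delta)=\ell(W(\delta)y)$.
\end{proof}

\begin{rmk}
The numbers $r$ and $n$ can be controlled by $B$ and $c$ alone, so Theorem \ref{thm-main} is uniform in $\om$. Let $\Sigma_c$ be the finite set $\{\lambda\in\Sigma:|\lambda|\ge c/2\}$. Choose $18r$ smaller than $c$ and than the distances between distinct points of $\Sigma_c$. The disc $|z|<9r$ then contains neither $\lambda_\mu$ nor $\lambda_\eps$, and it contains at most one point of each of $\lambda_\mu-\Sigma$ and $\lambda_\eps-\Sigma$. Hence the sets $\{\tau'\in\sigma(W_0):|\tau'-\tau|<3r\}$, for $\tau\in\sigma(W_0)$ with $|\tau|<3r$, form a resonant family. It has at most two groups, and $n\le2\sum_{\lambda\in\Sigma_c}m(\lambda)$.
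\end{rmk}

\begin{rmk}
Conditions 1 and 3 of \cite{ARYZ} say that the eigenvalues of $\Ks$ are simple and that $\lambda_\mu\ne\lambda_\eps$. They do not rule out $\lambda_\mu-\lambda=\lambda_\eps-\lambda'$ for distinct $\lambda,\lambda'\in\Sigma$, although the perturbation expansions that define $\tau_\gamma(\delta)$ there presuppose that this does not happen. In Theorem \ref{thm-main} such equal, or nearly equal, eigenvalues are placed in one group.
\end{rmk}

\section{The degenerate terms and Puiseux series}\label{sec-deg}

Fix $\om$ and $f\in X^2$, and let $\tau_\gamma$ be a double eigenvalue of $W_0$ with a Jordan block. With $s=(-1)^h\delta^{1/2}$, $h=0,1$, the two branches are written in \cite{ARYZ} as
\[
\tau_{\gamma,h}(\delta)=\tau_\gamma+s\tau_\gamma'+O(s^2),\qquad
\Psi_{\gamma,h}(\delta)=\Psi_\gamma+s\Psi_{\gamma,1}+s^2\Psi_{\gamma,2}+O(s^3),
\]
and likewise for the eigenfunctions $\tPsi_{\gamma,h}(\delta)$ of the adjoint. The printed numerator is $\zeta_1(f)\Psi_\gamma+\zeta_2(f)\Psi_{\gamma,1}+O(\delta^{1/2})$, where
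\begin{gather*}
\zeta_1(f)=\frac{(f,\tPsi_{\gamma,1})\tau_\gamma-(f,\tPsi_\gamma)(\tau_\gamma'+\tau_\gamma a_2/a_1)}{a_1},\qquad
\zeta_2(f)=\frac{(f,\tPsi_\gamma)}{a_1},\\
a_1=(\Psi_\gamma,\tPsi_{\gamma,1})+(\Psi_{\gamma,1},\tPsi_\gamma),\\
a_2=(\Psi_\gamma,\tPsi_{\gamma,2})+(\Psi_{\gamma,1},\tPsi_{\gamma,1})+(\Psi_{\gamma,2},\tPsi_\gamma).
\end{gather*}

\begin{prop}\label{prop-zeta}
Let $W(\delta)=W_0+O(\delta)$ be any family of operators with such branches.
\begin{enumerate}
\item[(i)] If $a_1\ne0$, then $N_\gamma f=2\zeta_1(f)\Psi_\gamma+2\tau_\gamma\zeta_2(f)\Psi_{\gamma,1}$.
\item[(ii)] For the Maxwell family \eqref{W}, we have $\tau_\gamma'=0$ and $a_1=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\Psi_\gamma$ lies in the range of $W_0-\tau_\gamma$, we have $(\Psi_\gamma,\tPsi_\gamma)=0$. The terms of order $s$ in the eigenvalue equations give
\[
(W_0-\tau_\gamma)\Psi_{\gamma,1}=\tau_\gamma'\Psi_\gamma,\qquad
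(W_0-\tau_\gamma)^*\tPsi_{\gamma,1}=\overline{\tau_\gamma'}\,\tPsi_\gamma .
\]
Both operators have one-dimensional kernels. So if $\tau_\gamma'=0$, then $\Psi_{\gamma,1}\in\C\Psi_\gamma$ and $\tPsi_{\gamma,1}\in\C\tPsi_\gamma$, and hence $a_1=0$. For the family \eqref{W}, Theorem \ref{thm-main}(i) gives $(\tau_\gamma-\tau_{\gamma,h}(\delta))^2=O(\delta^2)$. Thus $\tau_\gamma'=0$, which proves (ii).

If $a_1\ne0$, then $\tau_\gamma'\ne0$, and the two eigenvalues are simple for small $\delta>0$. Their Riesz projections send $f$ to
\[
\frac{(f,\tPsi_{\gamma,h}(\delta))\,\Psi_{\gamma,h}(\delta)}{sa_1+s^2a_2+O(s^3)}=\frac{b_0}{s}+b_1+O(s),
\]
where
\[
a_1b_0=(f,\tPsi_\gamma)\Psi_\gamma,\qquad
a_1b_1=(f,\tPsi_{\gamma,1})\Psi_\gamma+(f,\tPsi_\gamma)\Psi_{\gamma,1}-a_2b_0 .
\]
The operator $N_\gamma^\delta$ multiplies each of these two vectors by the other eigenvalue, which is $\tau_\gamma-s\tau_\gamma'+O(s^2)$. Summing over $h$ gives
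\[
N_\gamma^\delta f=2(\tau_\gamma b_1-\tau_\gamma'b_0)+O(\delta^{1/2}).
\]
The estimate $N_\gamma^\delta=N_\gamma+O(\delta)$ holds for any family $W_0+O(\delta)$, since \eqref{moments} does and gives $\operatorname{tr}F_1=O(\delta)$. Letting $\delta\to0$ proves (i).
\end{proof}

Whenever the printed numerator is defined, it is therefore a coordinate expression for $N_\gamma f$, apart from the omitted factors $2$ and $2\tau_\gamma$. For the Maxwell equations these coordinates break down, and $N_\gamma f$ has to be used in its place. Formula \eqref{jordan}, divided by $\tau_\gamma^2$, is precisely the quasi-static degenerate term of \cite[Corollary 3.2]{ARYZ}.

\end{document}
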